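\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Op}{\mathcal{O}_\prec}
\newcommand{\hs}{\mathrm{HS}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}

\title[Functions of Wigner matrices via one quadratic form]
{Fluctuations of Functions of Wigner Matrices\\ via One Quadratic Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
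\subjclass[2020]{60B20, 15B52}
\keywords{Wigner matrix; Central limit theorem; Bounded variation; Quadratic form}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Erd\H{o}s and Schr\"oder on the
fluctuations of the matrix elements of $f(H)$, where $H$ is a Wigner matrix and
$f$ has bounded variation. Each matrix element is reduced to a single quadratic
form whose matrix has norm $\mathcal O(\log N)$. The moments converge at the rate
$N^{-1/2+\epsilon}$ for every such $f$, a rate previously obtained for Lipschitz
functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an $N\times N$ Wigner matrix. By Wigner's theorem \cite{Wig}, for
bounded continuous $f$ we have
\[
\frac1N\Tr f(H)\longrightarrow\int f\dd\mu_{sc},\qquad
\mu_{sc}(\mathrm dx):=\frac1{2\pi}\sqrt{(4-x^2)_+}\dd x .
\]
A single diagonal element $f(H)_{11}$ has the same limit. Its fluctuation, of
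size $N^{-1/2}$, is the sum of a multiple of $h_{11}$ and an independent
Gaussian, and the off-diagonal elements behave similarly. The fluctuation was
identified for Gaussian ensembles in \cite{LP09}, and for general Wigner matrices
and sufficiently smooth $f$ in \cite{LP11,ORS,PRS}. Erd\H{o}s and Schr\"oder
\cite{ES16} extended the result to all $f$ of bounded variation and all real
values of $\E h_{12}^2$, with effective error bounds. The later work \cite{CES}
on $\Tr f(H)B$ assumes $\|B\|\le1$ and $\Tr BB^*\ge N^\epsilon$, which excludes
single matrix elements. We are not aware of another proof of the theorem of
\cite{ES16}.

The purpose of this paper is to give a short one. In \cite{ES16}, Pleijel's
formula and the Schur complement formula express $f(H)_{11}$ as an integral of
quadratic forms indexed by a spectral parameter $z$. The covariance of these
forms, and a Wick theorem for any number of parameters near the real axis, are
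taken from \cite{ES18} and refined. The error terms are then integrated over all
the parameters, using stability bounds in several regimes. A further calculation,
partly from \cite{ES18}, identifies the variance.

We also start from the Schur complement formula and the local semicircle law, but
we integrate over $z$ \emph{first}. This leaves one quadratic form, whose matrix
has norm $\mathcal O(\log N)$. Its asymptotic normality follows from one Taylor
expansion that involves no spectral parameters, so no Wick theorem is needed. Its
variance is a geometric series whose terms are the squared Chebyshev coefficients
of $f$. All error terms are bounded by one factor $1/|\Im z|$ for each spectral
parameter, and such a factor costs only a logarithm. Consequently Lipschitz
functions need no separate treatment, and the rate $N^{-1/6}$ of \cite{ES16} for
general $f$ improves to $N^{-1/2+\epsilon}$. The proof uses no result of
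\cite{ES16,ES18}. Its only inputs are the local law for one resolvent and the
inequalities of Burkholder and McDiarmid.

Several of the ideas are known. For fixed $z$, the reduction of a resolvent entry
to a limit theorem for quadratic forms is the method of \cite{PRS}. The
integration by parts in Proposition~\ref{prop:inv} is that of
\cite[Lemma~3.2]{ES16}. The self-consistent equation in Lemma~\ref{lem:two}
appears in \cite{ES18}; we need it only in expectation, because the fluctuation
is controlled by the familiar combination of a rank bound and bounded differences
(see, e.g., \cite{GL}). Lemma~\ref{lem:clt} is a version of a classical limit
theorem (see \cite{Cha,GT02}), which we prove by Stein's method \cite{Ste}. The
Chebyshev form of the variance occurs in \cite[Section~2]{CES}.

\section{Main results}

Let $H=(h_{ij})_{i,j=1}^N$ be a real symmetric or complex Hermitian matrix whose
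entries $h_{ij}$, $i\le j$, are independent. We put $\xi_{ij}:=\sqrt N h_{ij}$ and
assume that
\begin{equation}\label{moments}
\E\xi_{ij}=0,\qquad \E|\xi_{ij}|^p\le\mu_p\qquad\text{for all }i,j,p,
\end{equation}
with constants $\mu_p$, and that for some $\sigma_2,\sigma_4\in\R$
\begin{equation}\label{sigmas}
\E|\xi_{ij}|^2=1,\quad \E\xi_{ij}^2=\sigma_2\quad(i\ne j),\qquad
\E|\xi_{1j}|^4=\sigma_4\quad(j\ge2).
\end{equation}
Note that $|\sigma_2|\le1\le\sigma_4$. We use stochastic domination in its moment
form.

\begin{definition}
For a random variable $X$ and a deterministic $Y\ge0$ we write $X\prec Y$, or
$X=\Op(Y)$, if
$\|X\|_p:=(\E|X|^p)^{1/p}\le C_{p,\epsilon}N^\epsilon Y$ for all $p\ge1$ and
$\epsilon>0$, uniformly in matrix indices and spectral parameters.
\end{definition}

Such bounds can be added, multiplied, integrated and put under expectations, by
the inequalities of Minkowski and H\"older. They imply
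$\P(|X|>N^\epsilon Y)\le N^{-K}$ for all $\epsilon,K>0$ and large $N$, which is the
usual definition. The converse holds if $|X|\le N^C$ and $Y\ge N^{-C}$.

Let $f$ be a real function of bounded variation on $[-3,3]$. We extend it by zero
to $\R$. Any other bounded extension gives the same results, since
$\P(\|H\|>3)=\mathcal O(N^{-K})$ for every $K$ (see \cite{BK}). Constants may
depend on the $\mu_p$ and on the total variation of the extended function. The
Chebyshev polynomials $U_k(2\cos\theta):=\sin((k+1)\theta)/\sin\theta$, starting
with $1,\,x,\,x^2-1$, form an orthonormal basis of $L^2(\mu_{sc})$. We set
\[
a_k:=\int fU_k\dd\mu_{sc},\qquad W(s):=\sum_{k\ge2}s^ka_k^2\quad(-1\le s\le1).
\]
We denote by $d_P$ the L\'evy--Prokhorov metric, which dominates the L\'evy
metric.

\begin{theorem}\label{thm:diag}
Assume \eqref{moments} and \eqref{sigmas}. Let
$T_f:=\sqrt N\,[f(H)_{11}-a_0]-a_1\xi_{11}$, and let $\wh\Delta_f$ be a centered
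Gaussian with
\begin{equation}\label{variance}
\E\wh\Delta_f^2=W(1)+W(\sigma_2)+(\sigma_4-2-\sigma_2^2)\,a_2^2 .
\end{equation}
Then $f(H)_{11}=a_0+\Op(N^{-1/2})$. For each fixed $k$, and uniformly in
$t,u\in\R$,
\begin{align}
\E T_f^k&=\E\wh\Delta_f^k+\Op(N^{-1/2}),\label{mom}\\
\E e^{\ii tT_f+\ii u\xi_{11}}&=\E e^{\ii t\wh\Delta_f}\,\E e^{\ii u\xi_{11}}
+\Op\big((|t|+|t|^3)N^{-1/2}\big).\label{char}
\end{align}
Moreover, $T_f$ converges weakly to $\wh\Delta_f$, with
$d_P(T_f,\wh\Delta_f)\le CN^{-1/17}$.
\end{theorem}

The off-diagonal elements satisfy the following analogue.

\begin{theorem}\label{thm:off}
Assume \eqref{moments} and \eqref{sigmas}. Let
$S_f:=\sqrt Nf(H)_{12}-a_1\xi_{12}$, and let $\wt\Delta_f$ be a centered complex
Gaussian with
\[
\E|\wt\Delta_f|^2=W(1),\qquad \E\wt\Delta_f^2=W(\sigma_2).
\]
Then $f(H)_{12}=\Op(N^{-1/2})$. For fixed $k,l$, and uniformly in $t,u\in\C$,
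\begin{align}
\E S_f^k\,\overline{S_f}^{\,l}&=\E\wt\Delta_f^k\,\overline{\wt\Delta_f}^{\,l}
+\Op(N^{-1/2}),\label{momoff}\\
\E e^{\ii\Re(\bar tS_f+\bar u\xi_{12})}
&=\E e^{\ii\Re(\bar t\wt\Delta_f)}\,\E e^{\ii\Re(\bar u\xi_{12})}
+\Op\big((|t|+|t|^3)N^{-1/2}\big).\label{charoff}
\end{align}
Moreover, $S_f$ converges weakly to $\wt\Delta_f$, with
$d_P(S_f,\wt\Delta_f)\le CN^{-1/17}$.
\end{theorem}

These are Theorems 2.2 and 2.3 of \cite{ES16}. Indeed, the classical identity
\[
\sum_{k\ge0}s^kU_k(x)U_k(y)=\frac{1-s^2}{1-sxy+s^2(x^2+y^2-2)-s^3xy+s^4},
\qquad |s|<1,
\]
shows that the quadratic forms used there are
\[
V_{f,1}=\sum_{k\ge0}a_k^2,\quad
V_{f,1}^{(\sigma_2)}=\sum_{k\ge0}\sigma_2^ka_k^2,\quad
V_{f,2}=a_0^2,\quad V_{f,3}=a_1^2,\quad V_{f,4}=a_2^2,
\]
where $\sigma_2=\pm1$ is understood as a limit. So the variances agree. Replacing
$(t,u)$ by $(t,a_1t)/\sqrt N$ in \eqref{char} and \eqref{charoff} gives the
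two-term expansions of \cite{ES16} with error $\Op(N^{-1})$. The bound on $d_P$
improves the rate $\log\log N/\sqrt{\log N}$ obtained there in the L\'evy metric.
Joint normality for several test functions follows from linearity in $f$.

One point about the rates should be made explicit. In \cite{ES16} the error in
\eqref{mom} is printed as $\mathcal O(C^k(k/2)!\,N^{-1/6})$ in general, and as
$\mathcal O(C^k(k/2)!\,N^{-1/2})$ if $f'\in L^\infty$. Both are deduced, for fixed
$k$, from $\Op$ bounds (see \cite[(4.14), (4.16)]{ES16}), so the argument there
establishes them up to a factor $N^\epsilon$. Our \eqref{mom} gives the first
bound exactly as printed for $N\ge N_0(k)$. It gives the second with the same
factor $N^\epsilon$, which we do not remove. The same applies to the other rates
stated there for $f'\in L^\infty$. A bound of the printed form cannot hold
uniformly in both $k$ and $N$ when $a_1\neq0$: for fixed $N$ the variable
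$T_f+a_1\xi_{11}$ is bounded, while the moments of $\xi_{11}$ may grow arbitrarily
fast.

\section{An inversion formula}

From now on the spectral parameter ranges over
\[
D:=\{z=x+\ii\eta:\ |x|\le3,\ N^{-1}\le|\eta|\le1\}.
\]
The Stieltjes transform $m=m(z):=\int(\lambda-z)^{-1}\mu_{sc}(\mathrm d\lambda)$
satisfies
\begin{equation}\label{m}
m^{-1}=-z-m,\qquad |m|\le1-|\eta|/10 .
\end{equation}
To see the inequality, take imaginary parts in the equation. This gives
$1-|m|^2=|m|^2\eta/\Im m\ge|m||\eta|$, whence $|m|<1$ and
$|m|\ge(|z|+1)^{-1}\ge1/5$.

Let $\mathrm df$ be the distributional derivative of $f$, and let $v(x)$ be the
variation of $f$ on $(-\infty,x]$. Both $\mathrm df$ and $\mathrm dv$ are finite
measures supported in $[-3,3]$. We define a complex measure $\nu$ on $D$ by
\[
\int F\dd\nu:=\frac1{2\pi}\int_{N^{-1}\le|\eta|\le1}\int F(x+\ii\eta)\dd f(x)\dd\eta
+\frac1{2\pi\ii}\int f(x)\big[F(x+\ii)-F(x-\ii)\big]\dd x .
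\]
If $F$ is matrix valued and $F(\bar z)=F(z)^*$, then $\int F\dd\nu$ is Hermitian.
Clearly
\begin{equation}\label{mass}
\int\frac{|\nu|(\mathrm dz)}{|\eta|}\le C\log N .
\end{equation}
Thus \emph{$F(z)\prec\delta/|\eta|$ on $D$ implies $\int F\dd\nu\prec\delta$}, and
the same holds in two variables with $\delta/|\eta\eta'|$. Every error term below
is integrated by this rule.

\begin{proposition}\label{prop:inv}
Let $f_N(\lambda):=\E f(\lambda+\gamma/N)$, where $\gamma$ is a standard Cauchy
variable.
\begin{enumerate}
\item[(i)] We have $\int(\lambda-z)^{-1}\nu(\mathrm dz)=f_N(\lambda)$ for all
$\lambda\in\R$.
\item[(ii)] For any probability measure $\rho$ on $\R$ with Stieltjes transform
$m_\rho$,
\[
\int|f-f_N|\dd\rho\le\frac1N\int\Big(1+\int_{1/N}^1\Im m_\rho(x+\ii\eta)\,
\frac{\mathrm d\eta}{\eta}\Big)\dd v(x).
\]
\item[(iii)] The numbers $b_k:=(-1)^k\int m^{k+1}\dd\nu$ are real, and
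$|a_0-b_0|+\sum_{k\ge0}(a_k-b_k)^2\prec N^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For $F(z)=(\lambda-z)^{-1}$ and $\eta\ne0$, an integration by parts gives
\[
\partial_\eta\int f(x)F(x+\ii\eta)\dd x=-\ii\int F(x+\ii\eta)\dd f(x).
\]
Integrating over $N^{-1}\le|\eta|\le1$, we get
\[
\int F\dd\nu=\frac1{2\pi\ii}\int f(x)\big[F(x+\ii/N)-F(x-\ii/N)\big]\dd x
=\frac1\pi\int\frac{N^{-1}f(x)\dd x}{(\lambda-x)^2+N^{-2}}=f_N(\lambda).
\]

(ii) The difference $|f(\lambda)-f(\lambda+\gamma/N)|$ is at most the
$\mathrm dv$-measure of the closed interval between these two points. With
$r=|\lambda-x|$, this interval contains $x$ with probability at most
\[
\frac1{1+Nr}=\frac1N\Big(\frac1{1+r}+\int_{1/N}^1\frac{\mathrm d\eta}{(r+\eta)^2}\Big)
\le\frac1N\Big(1+\int_{1/N}^1\frac{\mathrm d\eta}{r^2+\eta^2}\Big).
\]
Now integrate against $\mathrm dv(x)\,\rho(\mathrm d\lambda)$.

(iii) Put $w=-m$ in the generating function
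$\sum_kw^kU_k(\lambda)=(1-w\lambda+w^2)^{-1}$. By \eqref{m},
\[
\frac1{\lambda-z}=\sum_{k\ge0}(-1)^km^{k+1}U_k(\lambda),
\]
with uniform convergence for $\lambda\in[-2,2]$ and $z\in D$. So by (i) the $b_k$
are the Chebyshev coefficients of $f_N$. By (ii),
$\int|f-f_N|\dd\mu_{sc}\prec N^{-1}$. Since $|f-f_N|\le C$, the claim follows from
Parseval's identity.
\end{proof}

\section{Diagonal entries}

We first record three standard facts about the resolvent $G=G(z):=(H-z)^{-1}$ and
about quadratic forms. We write $\|\cdot\|$, $\|\cdot\|_\hs$ and $\|\cdot\|_\tr$ for
the operator, Hilbert--Schmidt and trace norms. The spectral theorem gives, for
any function $\varphi$,
\begin{equation}\label{cs}
2|\varphi(H)_{ij}|\le|\varphi|(H)_{ii}+|\varphi|(H)_{jj}.
\end{equation}

The first fact is the local semicircle law \cite{EYY}. In the form
\cite[Theorem~2.6]{BK}, whose hypotheses follow from \eqref{moments} and
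\eqref{sigmas}, it gives
\begin{equation}\label{ll}
G_{ij}-\delta_{ij}m\prec\frac1{\sqrt{N|\eta|}},\qquad
\frac1N\Tr G-m\prec\frac1{N|\eta|}
\end{equation}
for $z\in D$ with $|\eta|\ge N^{-1+\tau}$, for any fixed $\tau>0$. These bounds
extend to all of $D$. Indeed, for $N^{-1}\le\eta\le N^{-1+\tau}$ and
$z_1=x+\ii N^{-1+\tau}$ we have
$|(\lambda-z)^{-1}-(\lambda-z_1)^{-1}|\le N^\tau\Im(\lambda-z_1)^{-1}$. Hence
$G_{ij}(z)\prec N^\tau$ by \eqref{cs}. So \eqref{ll} holds up to a factor
$N^{2\tau}$, and $\tau$ is arbitrary. For $\eta<0$ take adjoints.

The second fact is a large deviation bound. Let $\zeta$ be a vector with
independent centered coordinates whose moments are uniformly bounded. For a
deterministic vector $c$ and matrix $B$,
\begin{equation}\label{ld}
\|c^\top\zeta\|_p\le C_p\|c\|,\qquad
\|\zeta^*B\zeta-\E\zeta^*B\zeta\|_p+\|\zeta^\top B\zeta-\E\zeta^\top B\zeta\|_p
\le C_p\|B\|_\hs .
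\end{equation}
This follows by revealing the coordinates one at a time and applying Burkholder's
inequality $\|\sum d_j\|_p^2\le C_p\sum\|d_j\|_p^2$, valid for martingale
differences and $p\ge2$. We use \eqref{ld} conditionally when $c$ and $B$ are
independent of $\zeta$.

The third fact is the Schur complement formula. For an index set $I$ with
$|I|\le2$, let $G^{(I)}$ be the resolvent of the minor of $H$ without the rows and
columns in $I$, filled up with zeros to size $N\times N$. Let $h_i$ be the $i$-th
column of $H$, and $G_I:=(G_{ij})_{i,j\in I}$. Then
\begin{equation}\label{schur}
\begin{split}
(G_I^{-1})_{ij}&=h_{ij}-z\delta_{ij}-h_i^*G^{(I)}h_j,\\
G&=G^{(I)}+\sum_{i,j\in I}(e_i-G^{(I)}h_i)\,G_{ij}\,(e_j^*-h_j^*G^{(I)}).
\end{split}
\end{equation}
In particular $G-G^{(I)}$ has rank at most $2$, and its norm is at most
$2/|\eta|$. Together with \eqref{ll} this yields
\begin{equation}\label{minor}
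\|G-G^{(I)}\|_\tr\le\frac4{|\eta|},\qquad
\frac1N\Tr G^{(I)}-m\prec\frac1{N|\eta|},\qquad
\|G^{(I)}\|_\hs^2=\frac{\Im\Tr G^{(I)}}{\eta}\prec\frac N{|\eta|}.
\end{equation}

We now put $\wh G:=G^{(\{1,2\})}$ and define the Hermitian matrices
\[
A:=\int m^2G\dd\nu,\qquad \wh A:=\int m^2\wh G\dd\nu .
\]
The matrix $\wh A$ is independent of the first two rows of $H$. By \eqref{mass}
and \eqref{minor},
\begin{equation}\label{norm}
\|A\|+\|\wh A\|+\|A-\wh A\|_\tr\le C\log N .
\end{equation}

\begin{lemma}\label{lem:red}
For $i,j\in\{1,2\}$,
\[
f(H)_{ij}=a_0\delta_{ij}+a_1h_{ij}
+\Big(h_i^*\wh Ah_j-\frac{\delta_{ij}}N\Tr\wh A\Big)+\Op(N^{-1}).
\]
\end{lemma}

\begin{proof}
Let $I=\{1,2\}$ and
$Z_{ij}:=h_i^*\wh Gh_j-\delta_{ij}N^{-1}\Tr\wh G-h_{ij}$. By \eqref{ld} and
\eqref{minor}, $Z_{ij}\prec(N|\eta|)^{-1/2}$. By \eqref{schur}, \eqref{minor} and
\eqref{m}, $G_I^{-1}=m^{-1}-Z+\Op(1/N|\eta|)$. We multiply by $mG_I$ and use
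\eqref{ll} to get
\[
G_I=m+mG_IZ+\Op\Big(\frac1{N|\eta|}\Big)=m+m^2Z+\Op\Big(\frac1{N|\eta|}\Big).
\]
Integration against $\nu$ gives the claim with $f_N,b_0,b_1$ in place of
$f,a_0,a_1$. By Proposition~\ref{prop:inv}(iii), $a_0-b_0\prec N^{-1}$ and
$(a_1-b_1)h_{ij}\prec N^{-1}$. Finally, apply Proposition~\ref{prop:inv}(ii) to the
spectral measure of $H$ at $e_i$, whose Stieltjes transform is $G_{ii}\prec1$.
This gives $|f-f_N|(H)_{ii}\prec N^{-1}$, and so $(f-f_N)(H)_{ij}\prec N^{-1}$ by
\eqref{cs}.
\end{proof}

The variance of this quadratic form involves $\Tr\wh A^2$ and $\Tr\wh A\wh A^\top$.
We compute both from one estimate.

\begin{lemma}\label{lem:two}
Let $(H',s)$ be either $(H,1)$ or $(H^\top,\sigma_2)$. For $z,z'\in D$ put
$G':=(H'-z')^{-1}$, $m':=m(z')$ and $\eta':=\Im z'$. Then
\[
R:=\frac1N\Tr GG'=\frac{mm'}{1-smm'}+\Op\Big(\frac1{\sqrt N\,|\eta\eta'|}\Big).
\]
\end{lemma}

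\begin{proof}
The bounds \eqref{ll} and \eqref{minor} hold for $G'$ as well. In this proof
$\eta,\eta'$ stand for $|\Im z|,|\Im z'|$, and by symmetry we assume
$\eta\le\eta'$. By \eqref{m}, and by the Cauchy--Schwarz inequality with
\eqref{minor},
\begin{equation}\label{apriori}
|1-smm'|\ge\eta'/10,\qquad R\prec(\eta\eta')^{-1/2}.
\end{equation}
This proves the lemma if $N\eta\eta'\le1$, so let $N\eta\eta'\ge1$.

The variable $R_i:=N^{-1}\Tr G^{(i)}G'^{(i)}$ does not depend on the $i$-th row of
$H$, and $|R-R_i|\le8/(N\eta\eta')$ by \eqref{minor}. So changing one of the $N$
independent blocks $(h_{ij})_{j\ge i}$ changes $R$ by at most
$\kappa:=16/(N\eta\eta')$. By McDiarmid's inequality \cite{McD}, the real and
imaginary parts of $R-\E R$ each exceed $r$ in modulus with probability at most
$2e^{-2r^2/(N\kappa^2)}$. Hence $R-\E R\prec1/(\sqrt N\eta\eta')$.

It remains to find $\E R$. Let $h_i'$ be the $i$-th column of $H'$. By
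\eqref{schur} with $I=\{i\}$,
\[
(GG')_{ii}=G_{ii}G'_{ii}\,(1+sR_i+Y_i),\qquad
Y_i:=h_i^*G^{(i)}G'^{(i)}h_i'-sR_i .
\]
We have $\E Y_i=0$ by \eqref{sigmas}. By \eqref{ld} and \eqref{minor},
\[
Y_i\prec\frac1{\eta'\sqrt{N\eta}},\qquad\text{since}\quad
\|G^{(i)}G'^{(i)}\|_\hs\le\frac{\|G^{(i)}\|_\hs}{\eta'} .
\]
As $G_{ii}G'_{ii}-mm'\prec(N\eta)^{-1/2}$, it follows that
\begin{equation}\label{row}
(GG')_{ii}=G_{ii}G'_{ii}\,(1+sR)+mm'Y_i+\Op\Big(\frac1{N\eta\eta'}\Big).
\end{equation}
Next, \eqref{ll} and the identity
\[
G_{ii}G'_{ii}-mm'=m'(G_{ii}-m)+m(G'_{ii}-m')+(G_{ii}-m)(G'_{ii}-m')
\]
show that $N^{-1}\sum_iG_{ii}G'_{ii}=mm'+\Op(1/N\eta)$. We average \eqref{row} over
$i$, take expectations and use \eqref{apriori}:
\[
\E R=mm'(1+s\,\E R)+\Op\Big(\frac1{N\eta\sqrt{\eta\eta'}}\Big).
\]
Dividing by $1-smm'$ leaves an error
$N^{-1}(\eta\eta')^{-3/2}\le1/(\sqrt N\eta\eta')$.
\end{proof}

We multiply Lemma~\ref{lem:two} by $(smm')^2$ and integrate against
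$\nu\otimes\nu$. The main term is the geometric series
$\sum_{k\ge2}s^k(mm')^{k+1}$, which integrates to $\sum_{k\ge2}s^kb_k^2$. This
differs from $W(s)$ by $\Op(N^{-1/2})$, by Proposition~\ref{prop:inv}(iii) and the
Cauchy--Schwarz inequality. The left-hand side becomes $N^{-1}\Tr A^2$ in the
first case and $\sigma_2^2N^{-1}\Tr AA^\top$ in the second. Also, \eqref{ll} gives
$A_{jj}=b_2+\Op(N^{-1/2})=a_2+\Op(N^{-1/2})$. By \eqref{norm}, replacing $A$ with
$\wh A$ changes each of $\Tr A^2$, $\Tr AA^\top$ and $\sum_jA_{jj}^2$ by at most
$C(\log N)^2$. Therefore, up to errors $\Op(N^{-1/2})$,
\begin{equation}\label{traces}
\frac1N\Tr\wh A^2\approx W(1),\qquad
\frac{\sigma_2^2}N\Tr\wh A\wh A^\top\approx W(\sigma_2),\qquad
\frac1N\sum_j\wh A_{jj}^2\approx a_2^2 .
\end{equation}

The last ingredient is a central limit theorem for one quadratic form.

\begin{lemma}\label{lem:clt}
Let $\zeta_1,\dots,\zeta_n$, $n\le2N$, be independent and centered, with
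$\E|\zeta_j|^2=1$, $\E\zeta_j^2=\sigma_2$ and uniformly bounded moments. Let $M$ be
a random Hermitian matrix, independent of $\zeta$, with $\|M\|\le C\log N$.
Suppose that
\[
V_M:=\frac1N\Big[\Tr M^2+\sigma_2^2\Tr MM^\top
+\sum_j(\E|\zeta_j|^4-2-\sigma_2^2)M_{jj}^2\Big]=V+\Op(N^{-1/2})
\]
for a deterministic $V\in[0,C]$, and let $\Delta$ be a centered Gaussian of
variance $V$. Then $Q:=N^{-1/2}(\zeta^*M\zeta-\Tr M)$ satisfies $Q\prec1$, and for
fixed $k$ and uniformly in $t\in\R$,
\[
\E Q^k=\E\Delta^k+\Op(N^{-1/2}),\qquad
\E e^{\ii tQ}=\E e^{\ii t\Delta}+\Op\big((|t|+|t|^3)N^{-1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $M^\circ$ be $M$ with its diagonal set to zero, and put
\[
y:=M^\circ\zeta,\qquad \alpha_j:=\Re(\bar\zeta_jy_j),\qquad
\beta_j:=M_{jj}(|\zeta_j|^2-1).
\]
Then $Q=N^{-1/2}\sum_j(\alpha_j+\beta_j)$. Neither $y_j$ nor
$Q_j:=Q-N^{-1/2}(2\alpha_j+\beta_j)$ depends on $\zeta_j$. By \eqref{ld}, all of
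$Q,Q_j,y_j,\alpha_j,\beta_j$ are $\Op(1)$. If $\E_j$ denotes the expectation over
$\zeta_j$, then $\E_j(\alpha_j+\beta_j)=0$ and
\begin{align*}
w_j&:=\E_j\big[(\alpha_j+\beta_j)(2\alpha_j+\beta_j)\big]\\
&\phantom{:}=|y_j|^2+\sigma_2\Re y_j^2
+3M_{jj}\Re\big(y_j\,\E\bar\zeta_j|\zeta_j|^2\big)+M_{jj}^2(\E|\zeta_j|^4-1).
\end{align*}
Given $M$, the sum $\sum_jw_j$ consists of the quadratic forms
$\zeta^*(M^\circ)^2\zeta$ and $\sigma_2\Re\,\zeta^\top(M^\circ)^\top M^\circ\zeta$,
the real part of a linear form, and a constant. Its conditional mean is $NV_M$.
The coefficients of each form have Euclidean norm at most $C\sqrt N(\log N)^2$.
Hence \eqref{ld} gives
\begin{equation}\label{w}
\frac1N\sum_jw_j=V+\Op(N^{-1/2}).
\end{equation}

Let either $\phi(q)=q^{k-1}$ and $L=1$, or $\phi(q)=e^{\ii tq}$ and $L=|t|+t^2$. In
both cases the suprema of $|\phi'|$ and $|\phi''|$ between $Q_j$ and $Q$ are
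$\Op(L)$. We expand $\phi(Q)$ around $Q_j$ and take $\E_j$ first. The term of order
zero vanishes, so
\[
\E\big[(\alpha_j+\beta_j)\phi(Q)\big]
=\frac{\E[w_j\phi'(Q_j)]}{\sqrt N}+\Op\Big(\frac LN\Big)
=\frac{\E[w_j\phi'(Q)]}{\sqrt N}+\Op\Big(\frac LN\Big).
\]
Summing over $j$ and using \eqref{w}, we obtain Stein's identity
\[
\E[Q\phi(Q)]=V\,\E\phi'(Q)+\Op(LN^{-1/2}).
\]
The first choice of $\phi$ gives $\E Q^k=(k-1)V\,\E Q^{k-2}+\Op(N^{-1/2})$ for
$k\ge2$. This is the recursion of the Gaussian moments, and $\E Q=0$. The second
choice shows that $\psi(t):=\E e^{\ii tQ}$ satisfies
$\psi'(t)+Vt\psi(t)\prec(|t|+t^2)N^{-1/2}$. Since $V\ge0$, integrating
$(e^{Vt^2/2}\psi)'$ from $0$ to $t$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diag}]
Apply Lemma~\ref{lem:clt} to $\zeta=(\xi_{j1})_{j\ge3}$ and
$M=(\wh A_{ij})_{i,j\ge3}$. By \eqref{norm} and \eqref{traces} its hypotheses hold,
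with $V$ given by \eqref{variance}. Lemma~\ref{lem:red} says that
$T_f=Q+\Op(N^{-1/2})$, and $Q$ is independent of $\xi_{11}$. This proves
$T_f\prec1$, \eqref{mom} and \eqref{char}.

The bound on $d_P$ follows by smoothing. We argue in $\R^d$, $d\le2$, so as to
cover Theorem~\ref{thm:off} too. Let $\delta:=N^{-1/17}$, and let $\chi$ be a smooth
probability density supported in the unit ball. For a Borel set $B$, let $B^\delta$
be its $\delta$-neighborhood, and put
\[
B_0:=B\cap\{|x|\le1/\delta\},\qquad
\Phi:=\mathbf 1_{B_0^\delta}*\delta^{-d}\chi(\cdot/\delta).
\]
Then $\mathbf 1_{B_0}\le\Phi\le\mathbf 1_{B^{2\delta}}$. Moreover
$|\wh\Phi(t)|\le C\delta^{-d}|\wh\chi(\delta t)|$, so
$\int(|t|+|t|^3)|\wh\Phi(t)|\dd t\le C\delta^{-7}$. By Chebyshev's inequality,
Fourier inversion and \eqref{char},
\[
\P(T_f\in B)\le\P(\wh\Delta_f\in B^{2\delta})+\delta^2\,\E|T_f|^2
+C_\epsilon N^{-1/2+\epsilon}\delta^{-7}
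\le\P(\wh\Delta_f\in B^{2\delta})+C\delta .
\]
Hence $d_P(T_f,\wh\Delta_f)\le C\delta$.
\end{proof}

\section{Off-diagonal entries}

\begin{proof}[Proof of Theorem \ref{thm:off}]
We regard $\wh A$ as a matrix of size $N-2$. For $\omega\in\C$ with $|\omega|=1$,
we apply Lemma~\ref{lem:clt} to
\[
\zeta=(\xi_{31},\dots,\xi_{N1},\xi_{32},\dots,\xi_{N2}),\qquad
M=\frac12\begin{pmatrix}0&\bar\omega\wh A\\ \omega\wh A&0\end{pmatrix}.
\]
The diagonal of $M$ vanishes, so \eqref{traces} gives
\[
V_M=\frac{\Tr\wh A^2+\sigma_2^2\,\Re(\omega^2)\Tr\wh A\wh A^\top}{2N}
=\frac{W(1)+\Re(\omega^2)\,W(\sigma_2)}2+\Op(N^{-1/2}).
\]
The main term is the variance of $\Re(\bar\omega\wt\Delta_f)$. By
Lemma~\ref{lem:red}, $\Re(\bar\omega S_f)=Q+\Op(N^{-1/2})$, and $Q$ is independent
of $\xi_{12}$. All bounds are uniform in $\omega$. This proves $S_f\prec1$ and, on
writing $t=|t|\omega$, also \eqref{charoff}. It further shows that the moments of
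$\Re(\bar\omega S_f)$ and $\Re(\bar\omega\wt\Delta_f)$ agree up to $\Op(N^{-1/2})$.
Now \eqref{momoff} follows from the identity
\[
\binom{k+l}{k}S^k\bar S^l=\frac1{2\pi}\int_0^{2\pi}e^{\ii(k-l)\theta}
\big(2\Re(e^{-\ii\theta}S)\big)^{k+l}\dd\theta,\qquad S\in\C .
\]
The bound on $d_P$ follows from \eqref{charoff} by the smoothing argument above,
with $d=2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} F.~Benaych-Georges and A.~Knowles, \emph{Lectures on the local
semicircle law for Wigner matrices}, in: Advanced Topics in Random Matrices,
Panor. Synth\`eses \textbf{53}, Soc. Math. France, 2017. arXiv:1601.04055.

\bibitem{Cha} S.~Chatterjee, \emph{A new method of normal approximation}, Ann.
Probab. \textbf{36} (2008), 1584--1610.

\bibitem{CES} G.~Cipolloni, L.~Erd\H{o}s and D.~Schr\"oder, \emph{Functional
central limit theorems for Wigner matrices}, Ann. Appl. Probab. \textbf{33}
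(2023), 447--489. arXiv:2012.13218.

\bibitem{ES16} L.~Erd\H{o}s and D.~Schr\"oder, \emph{Fluctuations of functions of
Wigner matrices}, Electron. Commun. Probab. \textbf{21} (2016), no.~86.
arXiv:1610.07084 (we follow the numbering of the arXiv version).

\bibitem{ES18} L.~Erd\H{o}s and D.~Schr\"oder, \emph{Fluctuations of rectangular
Young diagrams of interlacing Wigner eigenvalues}, Int. Math. Res. Not. (2018),
no.~10, 3255--3298.

\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau and J.~Yin, \emph{Rigidity of eigenvalues of
generalized Wigner matrices}, Adv. Math. \textbf{229} (2012), 1435--1515.

\bibitem{GT02} F.~G\"otze and A.~Tikhomirov, \emph{Asymptotic distribution of
quadratic forms and applications}, J. Theoret. Probab. \textbf{15} (2002),
423--475.

\bibitem{GL} A.~Guntuboyina and H.~Leeb, \emph{Concentration of the spectral
measure of large Wishart matrices with dependent entries}, Electron. Commun.
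Probab. \textbf{14} (2009), 334--342.

\bibitem{LP09} A.~Lytova and L.~Pastur, \emph{Fluctuations of matrix elements of
regular functions of Gaussian random matrices}, J. Stat. Phys. \textbf{134}
(2009), 147--159.

\bibitem{LP11} A.~Lytova and L.~Pastur, \emph{Non-Gaussian limiting laws for the
entries of regular functions of the Wigner matrices}, arXiv:1103.2345.

\bibitem{McD} C.~McDiarmid, \emph{On the method of bounded differences}, in:
Surveys in Combinatorics 1989, Cambridge Univ. Press, 148--188.

\bibitem{ORS} S.~O'Rourke, D.~Renfrew and A.~Soshnikov, \emph{On fluctuations of
matrix entries of regular functions of Wigner matrices with non-identically
distributed entries}, J. Theoret. Probab. \textbf{26} (2013), 750--780.
arXiv:1104.1663.

\bibitem{PRS} A.~Pizzo, D.~Renfrew and A.~Soshnikov, \emph{Fluctuations of matrix
entries of regular functions of Wigner matrices}, J. Stat. Phys. \textbf{146}
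(2012), 550--591. arXiv:1103.1170.

\bibitem{Ste} C.~Stein, \emph{A bound for the error in the normal approximation to
the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley
Symp. Math. Statist. Probab., vol.~II, 1972, 583--602.

\bibitem{Wig} E.~P.~Wigner, \emph{Characteristic vectors of bordered matrices with
infinite dimensions}, Ann. of Math. \textbf{62} (1955), 548--564.

\end{thebibliography}

\end{document}
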